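\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\V}{\mathsf V}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bv}{\mathsf B(\V)}
\newcommand{\glv}{\mathsf{GL}(\V)}
\newcommand{\GO}{\mathsf G(\Omega)}
\newcommand{\Str}{\mathtt{Str}(\V)}
\newcommand{\str}{\mathtt{str}(\V)}
\newcommand{\Aut}{\mathtt{Aut}(\V)}
\newcommand{\der}{\mathtt{Der}(\V)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{teo}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\begin{document}

\title[Decomposition of the structure group]{On the decomposition of the structure group of a JB-algebra}
\author{Claude}
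\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Larotonda and Luna on the structure group $\Str$ of a unital JB-algebra $\V$: each of its elements is the product of the quadratic operator of a positive element, the multiplication by a central symmetry, and an automorphism. The symmetry is shown to be central by computing one square, using only that $\Str$ preserves invertibility. We also prove directly that the automorphism group, the group of the positive cone and $\Str$ are embedded Banach-Lie subgroups of $\glv$, and we recover the description of the components of $\Str$ and of the isotopes isomorphic to $\V$.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm}

\tableofcontents

\section{Introduction}

In a simple Euclidean Jordan algebra, every element of the structure group maps the positive cone $\Omega$ onto $\Omega$ or onto $-\Omega$ (see \cite[Chapter VIII]{faraut}). The form that this classical fact takes in an arbitrary unital JB-algebra $\V$ was found by Larotonda and Luna \cite{ll}. They proved that the automorphism group, the group of the cone and the structure group form a chain $\Aut\subset\GO\subset\Str$ of embedded Banach-Lie subgroups of $\glv$, and that each $g\in\Str$ factors as
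$$
g=U_vL_\eps k,\qquad v\in\Omega,\quad \eps\ \text{a central symmetry},\quad k\in\Aut .
$$
Their study of the Finsler geometry of these groups \cite{ll2} builds on that work. The difficult point of the factorization is that $\eps$ is central. The proof in \cite{ll}, the only one we know of, extracts a square root of $\eps$ in the complexification of $\V$, produces a complex automorphism from it, and follows the real and imaginary parts of this automorphism through two Peirce decompositions. It also calls on a theorem about the spectrum of $U_x$, obtained there by means of numerical ranges.

\smallskip

Our aim is to prove these results from the fundamental formula, the functional calculus and the basic properties of the cone. As in \cite{ll}, we first normalize $g$ so that $g1=\eps$ is a symmetry. Then we argue as follows. If $\eps\circ y=0$, the element $(y-\lambda\eps)^2=y^2+\lambda^2$ is invertible for every real $\lambda\neq0$. Hence $g^{-1}y-\lambda$ is invertible, so $g^{-1}y$ has spectrum $\{0\}$ and $y=0$. Thus $L_\eps$ is injective, and the Jordan identity shows at once that $\eps$ is central. No complexification, Peirce decomposition or numerical range enters the proof of the factorization. The argument also gives more: every $g\in\glv$ that maps the set of invertible elements onto itself belongs to $\Str$.

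\smallskip

Both ingredients are familiar from other problems. Anticommuting elements are the classical source of linear spaces of invertible matrices \cite{alp}, and the passage from invertibility to spectra is the usual first step in Kaplansky's problem on complex linear preservers (see \cite{aupetit} and the recent \cite{gogic}). The contribution here is their use to prove that $\eps$ is central. For the assertions on Lie groups and on the cone, \cite{ll} quotes the algebraic subgroup theorem of Harris and Kaup \cite{harris} and the theorem of Wright and Youngson on isometries \cite{wright}. We prove what is needed instead, adapting the ideas of \cite{harris} and of Kadison \cite{kadison}.

\smallskip

Section \ref{s2} lists the textbook facts that we use, and closes with the criterion for centrality (Theorem \ref{key}). In Section \ref{s3} we treat in turn the Lie structure, the group of the cone, and the factorization with its consequences for components and isotopes. The factorization (Theorem \ref{main}) depends only on Section \ref{s2} and Lemma \ref{basic}, and can be read right after them. Section \ref{s4} illustrates it with Hilbert space operators.

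\section{Jordan algebras, symmetries and the spectrum}\label{s2}

Here we fix the notation and prove the criterion on which the paper rests. We write $\bv$ for the bounded operators on a real Banach space $\V$, and $\glv$ for the invertible ones.

\subsection{JB-algebras}

\begin{defi}[JB-algebras]
A \textit{Jordan algebra} is a commutative algebra $(\V,\circ)$ whose multiplication operators $L_xy=x\circ y$ satisfy the \textit{Jordan identity} $[L_{x^2},L_x]=0$. A \textit{JB-algebra} is a real Jordan algebra with a complete norm such that $\|x\circ y\|\le\|x\|\|y\|$ and $\|x\|^2=\|x^2\|\le\|x^2+y^2\|$. From now on $\V$ is a JB-algebra with unit $1\ne0$, and we abbreviate $\lambda1$ to $\lambda$.
\end{defi}

\begin{defi}[Quadratic operators, spectrum and cone]
Put $U_{x,y}=L_xL_y+L_yL_x-L_{x\circ y}$ and $U_x=U_{x,x}$, so that $U_{x,y}1=x\circ y$ and $U_{x,1}=L_x$. Let $\V^\times$ be the set of invertible elements, let $\sigma(x)=\{\lambda\in\R: x-\lambda\notin\V^\times\}$, and let $\Omega=\{x:\sigma(x)\subset(0,\infty)\}$.
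\end{defi}

\begin{rem}[Standard facts]
For (J1) see \cite[Part II, Chapters 5 and 6]{mccrimmon}; for (J2) and (J3) see \cite[Chapter 1]{alfsen} or \cite[Sections 3.2 and 3.3]{stormer}.
\begin{enumerate}
\item[(J1)] In a real or complex unital Jordan algebra, the \textit{fundamental formula} $U_{U_xy}=U_xU_yU_x$ holds; in particular $U_{x^2}=U_x^2$. An element $x$ is invertible exactly when $U_x$ is bijective, and then $U_x^{-1}=U_{x^{-1}}$. Hence $x$ is invertible if $x^2$ is, and $U_xy$ is invertible if $x$ and $y$ are.
\item[(J2)] The closed subalgebra $\mathcal C(x)$ generated by $1$ and $x$ is isometrically isomorphic to $C(\sigma(x),\R)$, with $x$ corresponding to the identity function. We have $\sigma(f(x))=f(\sigma(x))$ and $\|x\|=\max\{|\lambda|:\lambda\in\sigma(x)\}$.
\item[(J3)] The closure $\overline\Omega$ is the set of squares, and also the set of elements with nonnegative spectrum. It is a convex cone with interior $\Omega$, it satisfies $\overline\Omega\cap-\overline\Omega=\{0\}$, and $U_x\overline\Omega\subset\overline\Omega$ for all $x$. We write $x\le y$ if $y-x\in\overline\Omega$.
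\end{enumerate}
\end{rem}

\subsection{Central symmetries and invertibility}

\begin{defi}[Symmetries]
An element $\eps$ is a \textit{symmetry} if $\eps^2=1$, and it is \textit{central} if $L_\eps$ commutes with every $L_x$. The formula $\eps=2p-1$ matches central symmetries with central projections $p=p^2$.
\end{defi}

\begin{rem}[Polar decomposition]\label{polar}
If $x\in\V^\times$, the sign function is continuous on $\sigma(x)$. Then $\eps=\sgn(x)$ is a symmetry, $v=|x|^{1/2}$ lies in $\Omega$, and computing in $\mathcal C(x)$ we find $x=U_v\eps=\eps\circ v^2$ and $U_\eps v=v$.
\end{rem}

The next lemma is well known (compare \cite[Section 2.5]{stormer}), and has a quick direct proof.

\begin{lema}\label{central}
A symmetry $\eps$ is central if and only if $L_\eps$ is injective. In that case $L_\eps^2=\Id$, $(\eps\circ x)^2=x^2$ and $U_{\eps\circ x}=U_x=L_\eps U_xL_\eps$ for all $x\in\V$.
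\end{lema}
\begin{proof}
From $U_\eps=2L_\eps^2-\Id$ and $U_\eps^2=U_1=\Id$ we get $L_\eps^2(L_\eps^2-\Id)=0$. So if $L_\eps$ is injective, then $L_\eps^2=\Id$ and every element has the form $\eps\circ y$. The coefficient of $t$ in the Jordan identity for $\eps+ty$ gives $[L_{\eps\circ y},L_\eps]=0$, hence $\eps$ is central.

Conversely, if $\eps$ is central then $(\eps\circ x)\circ y=L_yL_\eps x=L_\eps(x\circ y)$, that is, $L_{\eps\circ x}=L_\eps L_x$. For $x=\eps$ this reads $L_\eps^2=\Id$. Therefore $L_{\eps\circ x}^2=L_x^2$, and evaluation at $1$ gives $(\eps\circ x)^2=x^2$. Thus $U_{\eps\circ x}=U_x$, and this operator commutes with $L_\eps$.
\end{proof}

We come to the main step.

\begin{teo}\label{key}
Let $h:\V\to\V$ be an injective linear map with $h(\V^\times)\subset\V^\times$. If $x\in\V^\times$ and $hx=1$, then the symmetry $\sgn(x)$ is central.
\end{teo}
\begin{proof}
Write $x=U_v\eps$ as in Remark \ref{polar}. By (J1) we may replace $h$ with $hU_v$, and so assume that $h\eps=1$. Let $\eps\circ y=0$. For every real $\lambda\ne0$,
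$$
(y-\lambda\eps)^2=y^2+\lambda^2\in\Omega .
$$
Hence $y-\lambda\eps$ is invertible, and so is $h(y-\lambda\eps)=hy-\lambda$. Thus $\sigma(hy)\subset\{0\}$, which by (J2) means that $hy=0$, and then $y=0$. We have shown that $L_\eps$ is injective, and Lemma \ref{central} applies.
\end{proof}

\section{The structure group, its Lie algebra and its components}\label{s3}

We now introduce the three groups, and record what follows immediately from the definitions.

\begin{defi}[The groups]
The \textit{structure group} $\Str$ consists of those $g\in\glv$ for which some $g^*\in\glv$ satisfies $U_{gx}=gU_xg^*$ for every $x\in\V$. The choice $x=1$ shows that $g^*=g^{-1}U_{g1}$. We let $\GO$ be the group of all $g\in\glv$ with $g(\Omega)=\Omega$, and $\Aut$ the group of all $k\in\glv$ that preserve the product.
\end{defi}

\begin{lema}\label{basic}
$\Str$ is a group, and its elements map $\V^\times$ onto itself. It contains $U_v=U_v^*$ for $v\in\V^\times$, and $L_\eps=L_\eps^*$ for each central symmetry $\eps$. Moreover $\Aut=\{k\in\Str:k1=1\}$.
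\end{lema}
\begin{proof}
For $g,h\in\Str$ we can take $(gh)^*=h^*g^*$ and $(g^{-1})^*=(g^*)^{-1}$, and $U_{gx}$ is bijective exactly when $U_x$ is. The second assertion restates the fundamental formula and Lemma \ref{central}. An automorphism $k$ fixes $1$ and satisfies $U_{kx}=kU_xk^{-1}$. Conversely, if $k\in\Str$ fixes $1$ then $k^*=k^{-1}$, so $(kx)^2=U_{kx}1=kU_x1=k(x^2)$, and $k\in\Aut$ by polarization.
\end{proof}

\subsection{The Banach-Lie structure}

Following the idea of \cite{harris}, we realize our groups as stabilizers in a linear representation. For $\Str$ one representation, on bilinear maps, gives both the chart and the Lie algebra.

\begin{defi}[Embedded subgroups]
Let $B_r=\{H\in\bv:\|H\|<r\}$. A closed subgroup $G\subset\glv$ is an \textit{embedded Banach-Lie subgroup}, with Lie algebra the closed Lie subalgebra $\mathfrak g\subset\bv$, if
\begin{equation}\label{chart}
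\exp(B_r\cap\mathfrak g)=\exp(B_r)\cap G
\end{equation}
for all small $r>0$. The logarithm and its translates are then charts that make $G$ a Banach-Lie group in the norm topology. A complement of $\mathfrak g$ in $\bv$ is not required.
\end{defi}

\begin{lema}\label{log}
Let $A$ be a bounded operator on a real Banach space.
\begin{enumerate}
\item If $\|A\|<\pi$, each closed subspace invariant under $e^A$ is invariant under $A$.
\item If $\|A\|<2\pi$ and $e^Am=m$, then $Am=0$.
\end{enumerate}
\end{lema}
\begin{proof}
For (1), fix $\|A\|<r<\pi$. The exponential maps the disc $|z|\le r$ into $\CC\setminus(-\infty,0]$, where by Runge's theorem the logarithm is a locally uniform limit of polynomials $p_n$. Thus $p_n(e^z)\to z$ uniformly on the disc. As the disc is invariant under conjugation, we may replace the coefficients of $p_n$ with their real parts. Cauchy's estimates now give $p_n(e^A)\to A$ in norm, which proves (1). For (2), the Taylor series of $f(z)=z/(e^z-1)$ has radius $2\pi$, and $A=f(A)(e^A-\Id)$.
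\end{proof}

\begin{teo}\label{lie}
$\Str$ and $\Aut$ are embedded Banach-Lie subgroups of $\glv$. Their Lie algebras are
$$
\str=\{H\in\bv:\ \exists\,\overline H\in\bv\ \ \forall x\in\V,\ \ 2U_{x,Hx}=HU_x-U_x\overline H\}
$$
and the algebra $\der$ of bounded derivations, and \eqref{chart} holds for $r\le\pi/3$ and for $r\le2\pi/3$ respectively. Moreover $\str=\{L_a:a\in\V\}\oplus\der$.
\end{teo}
\begin{proof}
On the Banach space of bounded symmetric bilinear maps $m:\V\times\V\to\V$, consider the smooth representation $\rho$ of $\glv$ and its differential $\delta$,
\begin{align*}
(\rho(g)m)(x,y)&=g\,m(g^{-1}x,g^{-1}y),\\
(\delta(H)m)(x,y)&=Hm(x,y)-m(Hx,y)-m(x,Hy).
\end{align*}
Then $\rho(e^H)=e^{\delta(H)}$ and $\|\delta(H)\|\le3\|H\|$. Put $m_u(x,y)=U_{x,y}u$. Since $m_u(1,1)=u$, the map $u\mapsto m_u$ is an isomorphism of $\V$ onto a closed subspace $M$. A symmetric bilinear map is determined by its values on the diagonal, so the identities defining $g^*$ and $\overline H$ say precisely that
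$$
\rho(g)^{-1}m_u=m_{g^*u},\qquad \delta(H)m_u=m_{\overline Hu}\qquad\text{for all }u\in\V.
$$
As $m_1$ is the Jordan product, we obtain
\begin{align*}
\Str&=\{g:\rho(g)M=M\},& \str&=\{H:\delta(H)M\subset M\},\\
\Aut&=\{g:\rho(g)m_1=m_1\},& \der&=\{H:\delta(H)m_1=0\}.
\end{align*}
In each line we have a closed group and a closed Lie algebra whose exponentials lie in the group. This is one inclusion in \eqref{chart}, and Lemma \ref{log} with $A=\delta(H)$ is the other.

Differentiating $U_{U_cx}=U_cU_xU_c$ at $c=1$ in the direction $a$ gives $2U_{x,L_ax}=L_aU_x+U_xL_a$, so $L_a\in\str$. If $H\in\str$, then $D=H-L_{H1}\in\str$ vanishes at $1$. Taking $x=1$ we find $\overline D=D$, hence $\delta(D)m_1=m_{D1}=0$ and $D\in\der$. The sum is direct because derivations vanish at $1$.
\end{proof}

\subsection{The group of the cone}

To place $\GO$ inside $\Str$ we use Kadison's inequality, in the same way as he did for $C^*$-algebras \cite{kadison}. Its proof below is the usual computation of a variance, written with quadratic operators.

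\begin{lema}\label{schwarz}
If $k\in\bv$, $k1=1$ and $k\overline\Omega\subset\overline\Omega$, then $(kx)^2\le k(x^2)$ for all $x\in\V$.
\end{lema}
\begin{proof}
Given $\eta>0$, take finitely many $\lambda_i\in\sigma(x)$ and a continuous partition of unity $(f_i)$ on $\sigma(x)$ with $f_i(t)=0$ for $|t-\lambda_i|\ge\eta$. Put $a_i=f_i(x)\ge0$ and $b=kx$. Since $\sum ka_i=1$ and $U_{\lambda-b}=\lambda^2\Id-2\lambda L_b+U_b$, (J3) gives
$$
0\le\sum_iU_{\lambda_i-b}\,ka_i=k\Big(\sum_i\lambda_i^2a_i\Big)-2b\circ k\Big(\sum_i\lambda_ia_i\Big)+b^2 .
$$
By (J2), the right side tends to $k(x^2)-b^2$ as $\eta\to0$.
\end{proof}

\begin{teo}\label{cone}
$\GO=\{g\in\Str:g1\in\Omega\}$, and this is an open subgroup of $\Str$. Hence each inclusion in $\Aut\subset\GO\subset\Str\subset\glv$ is that of an embedded Banach-Lie subgroup, and $\GO$ has Lie algebra $\str$. The map $(v,k)\mapsto U_vk$ is a diffeomorphism of $\Omega\times\Aut$ onto $\GO$, and $\Aut$ is a strong deformation retract of $\GO$.
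\end{teo}
\begin{proof}
For $v\in\Omega$ and $k\in\Aut$, the operator $U_vk\in\Str$ and its inverse preserve $\overline\Omega$, and therefore its interior. So $U_vk$ belongs to both sides of the first equality. Now let $g$ belong to either side. Then $v=(g1)^{1/2}$ is the only element of $\Omega$ for which $k=U_v^{-1}g$ fixes $1$. If $g\in\Str$, then $k\in\Aut$ by Lemma \ref{basic}. If $g\in\GO$, then Lemma \ref{schwarz} for $k$ and for $k^{-1}$ gives $(kx)^2\le k(x^2)$ and $x^2\le k^{-1}((kx)^2)$. Hence $k(x^2)=(kx)^2$, and again $k\in\Aut$.

This proves the equality and the bijectivity of $(v,k)\mapsto U_vk$. Since $\Omega$ is open, $\GO$ is open in $\Str$, and Theorem \ref{lie} gives the assertions on Lie subgroups. The square root is analytic on $\Omega$ (rescale and use the binomial series), so $v$ and $k$ depend smoothly on $g$. The retraction is $(U_vk,t)\mapsto U_{(1-t)v+t}\,k$.
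\end{proof}

\subsection{Factorization, components and isotopes}

We can now prove the factorization theorem of \cite{ll}, together with the uniqueness of the factors.

\begin{teo}\label{main}
For each $g\in\Str$ there are a unique $v\in\Omega$, a unique central symmetry $\eps=2p-1$ and a unique $k\in\Aut$ with
$$
g=U_vL_\eps k=L_\eps U_vk .
$$
Conversely, all such products belong to $\Str$.
\end{teo}
\begin{proof}
By Lemma \ref{basic}, $g$ and $g^{-1}$ preserve invertibility. Write $g1=U_v\eps$ as in Remark \ref{polar}. Theorem \ref{key} with $h=g^{-1}$ shows that $\eps$ is central. Then $k=L_\eps U_v^{-1}g$ lies in $\Str$ and $k1=\eps^2=1$, so $k\in\Aut$. This is the factorization, as $L_\eps^2=\Id$ and $L_\eps$ commutes with $U_v$.

In any such factorization $g1=U_v\eps=\eps\circ v^2$, so $(g1)^2=v^4$. This determines $v$, then $\eps=U_v^{-1}g1$, and then $k$. The converse is contained in Lemma \ref{basic}.
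\end{proof}

\begin{coro}\label{comp}
Let $\eps$ run over the central symmetries of $\V$.
\begin{enumerate}
\item $\Str=\bigsqcup_\eps L_\eps\GO$, with one open and closed copy of $\GO$ for each central projection.
\item The connected components of $\Str$ are the sets $\{L_\eps U_vk:v\in\Omega,\ k\in K\}$, where $K$ is a component of $\Aut$.
\item The images of $\Omega$ under $\Str$ are the cones $\eps\circ\Omega$, and these are pairwise disjoint.
\item An element $g\in\Str$ satisfies $g^*=g^{-1}$ if and only if its factor $v$ equals $1$.
\end{enumerate}
\end{coro}
\begin{proof}
The first two assertions follow from Theorems \ref{cone} and \ref{main}, since $\Omega$ is convex. For the third, $L_\eps U_vk(\Omega)=\eps\circ\Omega$, and we have just seen that $\eps\circ v^2$ determines $\eps$. For the last, $gg^*=U_{g1}=U_{v^2}$ and $U_{v^2}1=v^4$.
\end{proof}

\begin{rem}[$\Str$ is the group of $\V^\times$]
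Suppose only that $g\in\glv$ and $g(\V^\times)=\V^\times$. The proof of Theorem \ref{main} still gives $g=U_vL_\eps k$ with $\eps$ central, $k1=1$ and $k(\V^\times)=\V^\times$. Such a $k$ preserves spectra, so $k\in\GO\subset\Str$. Therefore
$$
\Str=\{g\in\glv:g(\V^\times)=\V^\times\}.
$$
\end{rem}

\begin{defi}[Isotopes]
For $u\in\V^\times$, the \textit{isotope} $\V_u$ is the space $\V$ with the product $m_u(x,y)=U_{x,y}u$. It is a Jordan algebra with unit $u^{-1}$, and it has the same invertible elements as $\V$ \cite[Part II, Chapter 7]{mccrimmon}.
\end{defi}

For $g\in\Str$, the element $gx-\lambda\,g1$ is invertible exactly when $x-\lambda$ is. So the cone $g(\Omega)$ consists of the elements with positive spectrum in the isotope with unit $g1$.

\begin{coro}\label{iso}
Let $u\in\V^\times$. Then $\V_u$ is isomorphic to $\V$ if and only if $u\in\eps\circ\Omega$ for some central symmetry $\eps$.
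\end{coro}
\begin{proof}
An isomorphism $h:\V_u\to\V$ preserves invertibility and sends $u^{-1}$ to $1$. By Theorem \ref{key}, $\sgn(u)=\sgn(u^{-1})$ is central, and $u=\sgn(u)\circ|u|$. Conversely, let $u=\eps\circ v^2$ with $v\in\Omega$, and put $h=L_\eps U_v$. Then $h^*=h$ and $h1=u$, so $(hx)^2=hU_xh^*1=h\,m_u(x,x)$. Hence $h:\V_u\to\V$ is an isomorphism.
\end{proof}

These elements $u$ are also characterized in \cite{ll} by the spectrum of $U_u$. We have not needed that result, but it too has a short proof. The first paragraph below reproves a known spectral inclusion of Mart\'inez Moreno (see \cite[Chapter 4]{cabrera}).

\begin{prop}
Let $u\in\V$. The operator $U_u$ has no spectrum in $(-\infty,0]$ if and only if $u\in\eps\circ\Omega$ for some central symmetry $\eps$, and then its whole complex spectrum lies in $(0,\infty)$.
\end{prop}
\begin{proof}
Spectra of operators are taken on the complexification $\V^{\CC}$. Let $w\in\Omega$. Every spectral value of $U_w$ equals $\chi(U_w)$ for a character $\chi$ of a maximal commutative subalgebra of $\mathsf B(\V^{\CC})$ containing $L_w$ and $U_w$. For $\mu\in\CC\setminus\sigma(w)$, the element $\mu-w$ is invertible in $\V^{\CC}$ by (J2), so
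$$
\mu^2-2\mu\,\chi(L_w)+\chi(U_w)=\chi(U_{\mu-w})\neq0 .
$$
Both roots of this polynomial thus lie in $\sigma(w)$, and their product $\chi(U_w)$ is positive. Hence $U_w$ has positive spectrum, and $U_{\eps\circ w}=U_w$ for a central symmetry $\eps$.

Conversely, suppose that $U_u$ has no spectrum in $(-\infty,0]$. Then $u$ is invertible; write $u=U_v\eps$ as in Remark \ref{polar}. By the fundamental formula and $U_\eps v=v$, the involution $U_\eps$ commutes with $U_v$, and $U_u=U_{v^2}U_\eps$. So $\V$ splits into the two eigenspaces of $U_\eps$, both invariant under $U_{v^2}$, and $U_u=-U_{v^2}$ on $\ker(U_\eps+\Id)=\ker L_\eps^2$. If this space were nonzero, $U_u$ would have a negative spectral value. Therefore $L_\eps$ is injective and $\eps$ is central.
\end{proof}

\section{An example: self-adjoint operators}\label{s4}

Let $\V$ be the algebra of bounded self-adjoint operators on a nonzero complex Hilbert space, with $x\circ y=\frac12(xy+yx)$. A symmetry $\eps\ne\pm1$ has unit eigenvectors $\xi,\zeta$ with eigenvalues $1,-1$. The operator $y$ that exchanges $\xi$ and $\zeta$ and vanishes on their orthogonal complement satisfies $\eps\circ y=0$, and $y-\lambda\eps$ is invertible for all real $\lambda\ne0$. This is the obstruction used in Theorem \ref{key}, and it shows that no element of $\Str$ sends $1$ to $\eps$. The only central symmetries are $\pm1$, and Corollary \ref{comp} gives
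$$
\Str=\GO\sqcup-\GO .
$$
For the further applications to this algebra, namely the description of $\GO$ by linear and antilinear operators and the local cross sections for the action of the unitary group, we refer to \cite[Section 4]{ll}.

\end{document}
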